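\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RAS}{R^*_{\mathrm{AS}}}
\newcommand{\RNA}{R^*_{\mathrm{NA}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{The Sharp Threshold for Detection of Correlations\\ with Adaptive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown set of $k$ out of $n$ Gaussian coordinates may have pairwise correlation $\rho$, and a test may read $mn$ entries of independent samples, chosen adaptively. Castro, Lugosi and Savalle gave necessary and sufficient budgets that differ by a factor polynomial in $k$. We find the threshold, with its exact constant, whenever $\rho\to0$, $k\to\infty$ and $k=o(n)$. The risk can be made to vanish if $\rho^2km\ge(4+\delta)\log(n/k)$ for a fixed $\delta>0$, or if $\rho^2k^4m\min(m,1)/n^2\to\infty$. It cannot if $\rho^2km\le(4-\delta)\log(n/k)$ and the second quantity is bounded. In the dense regime we also find the limit of the minimax risk. Non-adaptive designs attain the threshold, although below it adaptivity can strictly reduce the risk.
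\end{abstract}

\section{Introduction}

Some anomalies in a sensor network leave the distribution of each sensor unchanged, and show only as dependence within a small group. When readings are costly, it is natural to let earlier readings decide which sensors are read next. Castro, Lugosi and Savalle \cite{CLS} introduced a Gaussian model for this situation, and nearly determined the budget needed when the group is an interval. For arbitrary groups their bounds are far apart, and they asked whether that problem is really harder. This paper determines the budget for arbitrary groups.

\subsection{Model}

Let $Y_i^t$ and $g_t$ be independent standard normal variables. For $S\subseteq[n]$ put
\[
U_i^t=\sqrt{1-\rho}\,Y_i^t+\sqrt\rho\,g_t\quad(i\in S),\qquad U_i^t=Y_i^t\quad(i\notin S).
\]
The null hypothesis is $S=\emptyset$. Under the alternative, the contaminated set $S$ is an arbitrary set of size $k$, called a $k$-set. All parameters depend on $n$, and throughout
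\[
\rho\to0,\qquad k\to\infty,\qquad n/k\to\infty .
\]
No relation between these three rates is assumed.

\subsection{Adaptive vs.\ Non-Adaptive Sensing and Testing}

In round $t\in[M]$ a strategy chooses a possibly empty query $A^t\subseteq[n]$ and observes $X^t=(U_i^t)_{i\in A^t}$. The budget constraint is $\sum_t|A^t|\le M=mn$, where $m<1$ is allowed. The query $A^t$ is a function of the earlier observations and of a random seed, which we regard as known at time $0$. The strategy is non-adaptive if the queries depend on the seed alone. The risk of a test $\phi$ is
\[
\P_0(\phi=1)+\max_{|S|=k}\P_S(\phi=0).
\]
Its infima over adaptive and over non-adaptive procedures are $\RAS\le\RNA$.

\subsection{Uniform Sensing and Testing}

Uniform sensing reads $m$ full vectors. Arias-Castro, Bubeck and Lugosi \cite{ABL} showed that two tests are then nearly optimal. One scans over all $k$-sets. The other uses the squared sum of all coordinates, and succeeds when $\rho k^2\sqrt m/n\to\infty$. The same competition between a scan and a global sum appears in the sharp results of Butucea and Ingster \cite{BI} on submatrix detection.

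\subsection{Related Work}

The main theorem of \cite{CLS} states that, for $k$-sets and for intervals of length $k$ alike,
\begin{equation}\label{eq:old}
\RAS\ge\frac14\exp\Big(-mk\min\Big\{\frac{\rho}{2(1-\rho)},\rho^2(k+1)\Big\}\Big).
\end{equation}
When $\rho k\to0$, vanishing risk therefore requires $\rho^2k^2m\to\infty$. For intervals, $\rho^2k^2m\gtrsim\log\log(n/k)$ is then sufficient \cite[Proposition 3]{CLS}. For $k$-sets, the randomized subsampling procedure of that paper needs $\rho^2km\gtrsim\log(n/k)$. We know of no published improvement of these bounds for $k$-sets.

For shifts in the mean, symmetric classes of sets are all essentially equally hard under adaptive sensing \cite{Castro}. Liu and Bubeck \cite{LB} study the identification of the most correlated coordinates. For planted subgraphs, query budgets have been studied with adaptive \cite{RS,HMP} and non-adaptive \cite{Hul} edge queries.

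Our proof borrows several ideas. Truncated likelihood ratios are classical (see \cite{BI}), and are used against adaptive queries in \cite{SER}. Conditioning on the factors $g_t$ and truncating them follows \cite{ABL}. We also use the fact that a random set becomes spread once it is conditioned to contain a suitable maximal core. This device is familiar from work on the sunflower lemma \cite{ALWZ}; see \cite{MNSZ} for a Bayesian view of spread measures.

\subsection{Results and Contributions}

Put $N=n/k$, $\eps=1/N$ and $d=\min(n,M)$. The problem is governed by
\[
\beta=\frac{\rho^2\eps M}{4\log N}=\frac{\rho^2km}{4\log(n/k)},\qquad
\gamma=\rho\eps^2\sqrt{\frac{Md}2}=\frac{\rho k^2}{n}\sqrt{\frac{m\min(m,1)}2}.
\]
Passing to subsequences, we assume that $\beta\to\beta_0$ and $\gamma\to\gamma_0$ in $[0,\infty]$. Table~\ref{tab} summarizes the conditions for vanishing risk, and Theorem~\ref{thm:all} gives the full statement.

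\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
&earlier work&this paper\\ \hline
necessary&$mk\min(\rho,\rho^2k)\to\infty$ \cite{CLS}&$\beta_0\ge1$ or $\gamma_0=\infty$\\
sufficient&$\beta_0$ large \cite{CLS}, or $\gamma_0=\infty$ and $m\to\infty$ \cite{ABL}&$\beta_0>1$ or $\gamma_0=\infty$
\end{tabular}
\caption{Conditions for $\RAS\to0$ in the case of $k$-sets.}\label{tab}
\end{table}

We have $\gamma^2\le2\beta k^3\log(N)/n^2$, with equality for $m\ge1$. Hence, as long as $k^3\log N=O(n^2)$, there is a sharp threshold at
\[
M=\frac{4n\log(n/k)}{k\rho^2}.
\]
This includes the critical sparsity $k^3\log N\asymp n^2$, where both tests have nontrivial power. If also $\rho k\to0$, the threshold exceeds the budget required by \eqref{eq:old} by a factor of order $k\log(n/k)$. In particular, $k$-sets are harder to detect than intervals.

Section~\ref{sec:lb} contains the lower bound, which is the main result. Section~\ref{sec:ub} gives matching tests, and Section~\ref{sec:gain} shows that adaptivity helps below the threshold. Open questions are in Section~\ref{sec:disc}, and the lemmas are proved in Section~\ref{sec:proofs}.

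\subsection{Notation}

The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. For a vector $v$ with entries in $[0,1]$, let
\[
\Sigma_v=I+\rho\big(vv^T-\diag(v_i^2)\big),
\]
and let $\ell_v$ be the density of $\mathcal N(0,\Sigma_v)$ with respect to $\mathcal N(0,I)$. Write $\ell_Q$ when $v=\one_Q$. For any strategy, the likelihood ratio of $\P_S$ to $\P_0$ is $L_S=\prod_t\ell_{S\cap A^t}(X^t)$. Empty rounds are omitted from all such products. For a vector $y$, $|y|$ is the vector of absolute values and $\|y\|$ is the Euclidean norm.

Inequalities are asserted for large $n$. Positive constants $c,C$ may depend on $\beta_0$, $\gamma_0$ and the number $\alpha$ fixed below. Neither they nor the $o(1)$ terms depend on the strategy.

\section{Lower bounds}\label{sec:lb}

In this section $\beta_0<1$ and $\gamma_0<\infty$. We assume $M\ge N$. This loses nothing, because raising a smaller budget to $\lceil N\rceil$ changes neither limit. Thus $d\ge N$ and $\omega:=\log d\to\infty$. Set
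\[
q=\lceil\omega^2\rceil,\qquad \eta=\omega^{4/5},\qquad r_0=\lceil\omega^{30}\rceil,\qquad \xi=\omega^{-100}.
\]
Call round $t$ \emph{wide} if $|A^t|\ge\rho^2M/\xi$. Let $\P_*$ be the law with likelihood ratio
\[
L_*=\prod_{t\text{ wide}}\ell_{\eps\one_{A^t}}(X^t).
\]
Under $\P_*$ there is no hidden set. All pairs have correlation $\rho\eps^2$ in wide rounds, and correlation $0$ in the other rounds. Let $\pi$ be the uniform law on $k$-sets, and let $\P$ be the joint law of $S\sim\pi$ and the data.

\begin{thm}\label{thm:lb}
If $\beta_0<1$ and $\gamma_0<\infty$, then uniformly over adaptive strategies and tests,
\[
\P(\phi=1)\le\P_*(\phi=1)+\beta_0+o(1).
\]
\end{thm}

\begin{cor}\label{cor:lb}
Suppose that $\beta_0<1$ and $\gamma_0<\infty$.
\begin{enumerate}
\item[(a)] Adaptive procedures with vanishing type I error have worst-case type II error at least $1-\beta_0-o(1)$. In particular, $\liminf\RAS>0$.
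\item[(b)] If $\gamma_0=0$ or $m\to\infty$, then $\liminf\RAS\ge2\bar\Phi(\gamma_0/2)-\beta_0$.
\end{enumerate}
\end{cor}

The difficulty is that a strategy might learn enough about $S$ to spend more than a fraction $\eps$ of its budget there. To exclude this, we bound the posterior weights of all coordinates simultaneously, using a moment of order $q$.

\subsection{Truncated likelihood ratios}

We may assume that all queries lie in $[d]$. Indeed, at most $d$ coordinates are ever read. Given the past and the status of the coordinates read so far, the rest of $S$ is uniform among the unread ones. Relabeling coordinates in order of first use therefore preserves the law of the observed values under $\P$, $\P_0$ and $\P_*$.

Fix $\alpha\in(\beta_0,1)$ and put
\[
b=\frac{\rho^2\eps M}\alpha,\qquad\lambda=\frac b{4(1-\rho)},\qquad\zeta=\sqrt{b\eps}.
\]
Then
\begin{equation}\label{eq:par}
b\le4\omega,\qquad\rho\eps^2d\le C,\qquad b\eps^3d\le C,\qquad\sum_t(\rho\eps^2|A^t|)^2\le2\gamma^2,\qquad\zeta^2e^\lambda\le d^{-c}.
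\end{equation}
The first four bounds follow from the definitions. For the last, suppose first that $d\le N^4$. Then $\eps e^\lambda=N^{-1+\beta/(\alpha(1-\rho))}$ is at most a fixed negative power of $d$. If instead $d>N^4$, then $b\le CN^3/d\le Cd^{-1/4}$ and $\eps e^\lambda\le1$.

The \emph{load} of coordinate $i$ at time $t$ is $\tau_i(t)=\rho^2\,\#\{u\le t:i\in A^u\}$, and $\tau_S(t)=\sum_{i\in S}\tau_i(t)$. These are known before $X^t$ is observed. For $F\subseteq[d]$ with $|F|=r$, define
\[
h_t(F)=\max_{K=1,2,\dots}\big(\#\{i\in F:\tau_i(t)\ge\xi/K\}-K\big)_+,\qquad
\pen_t(F)=\lambda h_t(F)+\eta(r-1)_+ .
\]
The penalty vanishes when $r\le1$.

We attach to $F$ a set $Q_t$ and a vector $v_t$ in each round. Call round $t$ \emph{centered} if it is wide and $r\le r_0$. In a centered round put $Q_t=\emptyset$ and $v_t=\eps\one_{A^t}$. In any other round put
\[
Q_t=\{i\in F\cap A^t:\tau_i(t)\ge\xi/\lceil r/r_0\rceil\},\qquad v_t=\one_{Q_t},
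\]
with $Q_t=\emptyset$ if $r=0$. Let $\Lambda_F(t)=\prod_{u\le t}\ell_{Q_u}(X^u)$. A $k$-set $S$ is \emph{regular} at time $t$ if $\tau_S(t)\le b$ and
\begin{equation}\label{eq:reg}
\log\Lambda_F(t)\le\pen_t(F)-\tfrac12\eta(|F|-1)_+\qquad\text{for all }F\subseteq S\cap[d].
\end{equation}

\begin{lem}\label{lem:reg}
Uniformly in $S$, with $\P_S$-probability $1-o(1)$, the set $S$ is regular at every time $t$ at which $\tau_S(t)\le b$.
\end{lem}

Let $f_g$ be the density of $\mathcal N(\sqrt\rho g,1-\rho)$ with respect to $\mathcal N(0,1)$. Put $G=\omega$ if $\rho>d^{-2}$, and $G=\infty$ otherwise. In the first case $M\le4\omega d^5$, so in both cases $\max_{t\le M}|g_t|\le G$ with probability $1-o(1)$. Define
\[
\bar\ell_Q(x)=\int_{-G}^G\prod_{i\in Q}f_g(x_i)\,\varphi(g)\,dg\le\ell_Q(x),\qquad
\bar L_S(t)=\prod_{u\le t}\bar\ell_{S\cap A^u}(X^u).
\]
Thus $\bar L_S(t)$ is the density of the data up to time $t$, restricted to the event that $|g_u|\le G$ in all nonempty rounds $u\le t$. Finally, let
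\[
Z_F(t)=\sum_{S\supseteq F}\pi(S)\bar L_S(t)\one\{S\text{ regular at }t\},\qquad
V(t)=\max_{F\subseteq[d]}\frac{Z_F(t)}{\eps^{|F|}e^{\pen_t(F)}}.
\]
In particular, $Z_\emptyset(t)\le V(t)$ and $Z_{\{i\}}(t)\le\eps V(t)$. We omit $t$ when $t=M$.

\subsection{A moment of high order}

The first lemma of this subsection concerns a single round.

\begin{lem}\label{lem:round}
Let $\emptyset\ne A\subseteq[d]$ and $S^1,\dots,S^q\subseteq[n]$. Suppose that $v=\eps\one_A$, or that $v=\one_Q$ with $Q\subseteq A\cap S^1\cap\dots\cap S^q$. Put $y^a=\one_{S^a\cap A}-v$ and
\[
\chi=\rho^2\sum_{a\ne a'}\big[(y^a\cdot y^{a'})^2+(y^a\cdot v)^2+|y^a|\cdot|y^{a'}|\big].
\]
Then
\begin{equation}\label{eq:round}
\log\E_0\Big[\ell_v^{1-q}\prod_{a=1}^q\bar\ell_{S^a\cap A}\Big]\le\frac{\rho^2\|v\|^4}\omega+\omega^{25}\chi .
\end{equation}
\end{lem}

For $S^1,\dots,S^q\supseteq F$, let $\Psi$ be the sum over $t$ of the right side of \eqref{eq:round}, with $A=A^t$ and $v=v_t$. Define also the centered overlap
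\[
W=\sum_{i\le d}(\one_{i\in S^1}-\eps)(\one_{i\in S^2}-\eps).
\]
When $V>0$, let $\hat F$ attain the maximum that defines $V$, with ties broken in a fixed order.

\begin{lem}\label{lem:spread}
Fix data for which $V>0$, and put $F=\hat F$ and $r=|F|$. Let $\EE$ be the expectation over independent $S^1,\dots,S^q$, each with law $\pi(S)\bar L_S\one\{S\supseteq F,\ S\text{ regular}\}/Z_F$. Then
\[
\EE\Psi\le5r+2+\zeta\EE|W|.
\]
\end{lem}

\begin{lem}\label{lem:prior}
If $|F|=r$, then $\displaystyle\sum_{S^1,\dots,S^q\supseteq F}e^{\zeta|W|}\prod_a\pi(S^a)\le Ce^{4r}\eps^{rq}$.
\end{lem}

\begin{prop}\label{prop:key}
Uniformly over strategies with budget $M$, we have $\E_0(V-L_*)_+\to0$.
\end{prop}

\begin{proof}
Fix $F$ with $r=|F|\le r_0$. On the event $\{\hat F=F\}$, Lemma~\ref{lem:spread} and Jensen's inequality give $1\le e^{5r+2}\EE e^{\zeta|W|-\Psi}$. Multiply by $Z_F^q$ and drop the regularity indicators on the right:
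\[
Z_F^q\one\{\hat F=F\}\le e^{5r+2}\sum_{S^1,\dots,S^q\supseteq F}e^{\zeta|W|-\Psi}\prod_a\pi(S^a)\bar L_{S^a}.
\]
For fixed $F,S^1,\dots,S^q$, both $v_t$ and the $t$-th term of $\Psi$ are known before $X^t$ is observed. Moreover, $\prod_t\ell_{v_t}(X^t)=\Lambda_FL_*$. Applying Lemma~\ref{lem:round} round by round gives
\[
\E_0\Big[e^{-\Psi}(\Lambda_FL_*)^{1-q}\prod_a\bar L_{S^a}\Big]\le1 .
\]
Hence, by Lemma~\ref{lem:prior},
\[
\E_0\big[Z_F^q(\Lambda_FL_*)^{1-q}\one\{\hat F=F\}\big]\le Ce^{9r}\eps^{rq}.
\]
If $Z_F>0$, then $F$ lies in a regular set, so it satisfies \eqref{eq:reg}. The right side of \eqref{eq:reg} is nonnegative. Therefore
\[
\E_0\big[V^qL_*^{1-q}\one\{\hat F=F\}\big]\le Ce^{9r-q\eta(r-1)_+/2}.
\]
For $r>r_0$ the same argument applies with $1$ in place of $L_*$.

Write $V=V'+V''$, according to whether $|\hat F|\le r_0$ or $|\hat F|>r_0$. There are at most $e^{\omega r}$ sets of size $r$. Summing over them gives
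\[
\E_0[(V')^qL_*^{1-q}]\le Cd,\qquad \E_0[(V'')^q]\le e^{-q\eta}.
\]
So $\E_0V''\le e^{-\eta}$, and for each fixed $\delta>0$,
\[
\E_0(V'-L_*)_+\le\delta+(1+\delta)^{1-q}Cd=\delta+o(1).\qedhere
\]
\end{proof}

\subsection{From the moment bound to the risk}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:reg}, outside an event of probability $o(1)$, the inequality $\tau_S(M)>b$ implies
\[
\rho^2\sum_t|A^t\cap S|\,\one\big\{S\text{ regular at }t-1,\ \max_{u<t}|g_u|\le G\big\}>b .
\]
Markov's inequality gives
\[
\P(\tau_S(M)>b)-o(1)\le\frac{\rho^2}b\,\E_0\sum_t\sum_{i\in A^t}Z_{\{i\}}(t-1)\le\frac\alpha M\,\E_0\sum_t|A^t|V(t-1).
\]
For $j\in[M]$, stop the strategy just before the query that would bring its total cost to $j$ or more. Let $V_j$ be the final value of $V$ for this stopped strategy. Round $t$ triggers the stop for exactly $|A^t|$ values of $j$, so
\[
\sum_t|A^t|V(t-1)\le\sum_{j=1}^MV_j.
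\]
Proposition~\ref{prop:key} gives $\E_0V_j\le1+o(1)$ uniformly in $j$. Thus $\P(\tau_S(M)>b)\le\alpha+o(1)$. Using Lemma~\ref{lem:reg} and Proposition~\ref{prop:key} once more,
\[
\P(\phi=1)\le\alpha+\E_0[Z_\emptyset\phi]+o(1)\le\alpha+\E_0[L_*\phi]+o(1).
\]
Now let $\alpha\downarrow\beta_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
In a wide round, let $\delta_j$ be the eigenvalues of $\Sigma_{\eps\one_{A^t}}-I$. They sum to $0$, are at least $-\rho$, and satisfy
\[
w_t:=\tfrac12\sum_j\delta_j^2=\tfrac12\rho^2\eps^4|A^t|(|A^t|-1).
\]
The divergence in that round is $-\frac12\sum_j\log(1+\delta_j)\le w_t$. Since $\sum_tw_t\le\gamma^2$, the chain rule gives $\KL(\P_*\|\P_0)\le\gamma^2$. By data processing,
\[
\P_*(\phi=1)\log\frac1{\P_0(\phi=1)}\le\gamma^2+\log2 .
\]
Together with Theorem~\ref{thm:lb}, this proves (a). Pinsker's inequality proves (b) when $\gamma_0=0$.

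Now let $\gamma_0>0$ and $m\to\infty$, so that $w_t\le\gamma^2/m\to0$. Append full rounds, equicorrelated under $\P_*$, until $\sum_tw_t$ first exceeds $\gamma^2$. This can only make it easier to test $\P_0$ against $\P_*$. Under $\P_0$ and given the past, the increment of $\log L_*$ has the law of
\[
\frac12\sum_j\Big[\frac{\delta_j}{1+\delta_j}Y_j^2-\log(1+\delta_j)\Big],
\]
where the $Y_j$ are independent standard normal variables. Uniformly in $t$, its mean is $-(1+o(1))w_t/2$, its variance is $(1+o(1))w_t$, and its fourth central moment is $O(w_t^2)$. The conditional variances thus sum to $\gamma_0^2+o(1)$, and Lyapunov's condition holds. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $\log L_*$ converges in law to $\mathcal N(-\gamma_0^2/2,\gamma_0^2)$. Hence
\[
\P_0(\phi=1)+\P_*(\phi=0)\ge\E_0\min(1,L_*)\to2\bar\Phi(\gamma_0/2),
\]
and Theorem~\ref{thm:lb} gives (b).
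\end{proof}

\section{Matching tests}\label{sec:ub}

\subsection{Randomized Subsampling}

We use the subsampling design of \cite{CLS}, and scan likelihood ratios to obtain the right constant.

\begin{prop}\label{prop:scan}
If $0<\beta_0<\infty$, then for every fixed integer $p\ge2$,
\[
\limsup\RNA\le\Pr\{\mathrm{Poisson}((p-1)\beta_0)<p\}.
\]
\end{prop}

\begin{proof}
Fix $0<u<(p-1)\beta_0$. Draw a uniform set $A$ of size $\lfloor uN\rfloor$, and read it $T=\lfloor M/|A|\rfloor$ times. Reject if some $F\subseteq A$ of size $p$ has $L_F\ge N^p\log N$. By Markov's inequality, the type I error is at most $u^p/\log N$.

For $F\subseteq A\cap S$ of size $p$, the variable $\log L_F$ has mean
\[
(1+o(1))\frac{T\rho^2p(p-1)}4=(1+o(1))\frac{(p-1)\beta_0}{u}\,p\log N
\]
and variance $T\rho^2p(p-1)/2=O(\log N)$. By Chebyshev's inequality, the test rejects with probability $1-o(1)$ given $|A\cap S|\ge p$. Finally, $|A\cap S|$ converges in law to $\mathrm{Poisson}(u)$. Let $u\uparrow(p-1)\beta_0$.
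\end{proof}

\subsection{The Squared Sum}

The next test is that of \cite{ABL}, applied to a subsample when $m<1$.

\begin{prop}\label{prop:sum}
If $\gamma_0>0$, then $\limsup\RNA<1$. If $\gamma_0=\infty$, then $\RNA\to0$. If $m\to\infty$, then $\limsup\RNA\le2\bar\Phi(\gamma_0/2)$.
\end{prop}

\begin{proof}
We may assume $\gamma_0>0$. Read a uniform set $A$ of size $d$ a total of $T=\lfloor M/d\rfloor$ times. The number $\eps d$ equals $k$ or $\sqrt2\gamma/(\rho\eps)$, so it tends to infinity. Hence $s=|A\cap S|=(1+o_P(1))\eps d$.

The statistic $d^{-1}\sum_t(\sum_{i\in A}X_i^t)^2$ is $\chi^2_T$ under the null. Under the alternative and given $A$, it is $(1+\delta)\chi_T^2$ with $\delta=\rho s(s-1)/d$. We have
\[
\delta\sqrt{T/2}=(1+o_P(1))\,\gamma\sqrt{Td/M},\qquad \tfrac12\le Td/M\le1.
\]
Along subsequences with $T\to\infty$, the claims follow by thresholding the statistic and using the central limit theorem. Along subsequences with $T$ constant, the first two claims follow because $\delta$ is of order $\gamma$.
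\end{proof}

\subsection{The Detection Boundary}

\begin{thm}\label{thm:all}
Let $\rho\to0$, $k\to\infty$ and $n/k\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta_0>1$ or $\gamma_0=\infty$, then $\RAS$ and $\RNA$ tend to $0$. If $\beta_0<1$ and $\gamma_0<\infty$, both are bounded away from $0$.
\item[(ii)] Each of the two risks tends to $1$ if and only if $\beta_0=\gamma_0=0$.
\item[(iii)] Suppose that $m\to\infty$, and that $\beta_0=0$ or $k^3\log(n/k)/n^2\to\infty$. Then both risks tend to $2\bar\Phi(\gamma_0/2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The bound in Proposition~\ref{prop:scan} is less than $1$. When $\beta_0>1$, it tends to $0$ as $p\to\infty$. If $\beta_0=\infty$, use only part of the budget. In (iii), the condition on $k$ forces $\beta_0=0$ unless $\gamma_0=\infty$. All claims now follow from Corollary~\ref{cor:lb} and Proposition~\ref{prop:sum}.
\end{proof}

\section{Adaptivity below the threshold}\label{sec:gain}

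Theorem~\ref{thm:all} might suggest that $\RNA-\RAS\to0$ in all cases. This is false.

\begin{prop}\label{prop:gain}
Suppose that $k\le\log N$, $\rho k\le1$ and $0<\beta_0<1/e$. Then
\[
\limsup\RAS\le(1+2\beta_0)e^{-2\beta_0},\qquad
\liminf\RNA\ge1-\sum_{l\ge2}\frac{((l-1)\beta_0)^l}{l!}.
\]
\end{prop}

The two bounds are $1-2\beta_0^2+O(\beta_0^3)$ and $1-\beta_0^2/2+O(\beta_0^3)$. So adaptivity strictly helps when $\beta_0$ is small.

\begin{proof}
Choose $u>0$ and $0<\delta<1$ with $(1+2\delta)u<2\beta_0$. Read a uniform set $A$ of size $\lfloor uN\rfloor$ a total of $T=\lceil2(1+2\delta)\rho^{-2}\log N\rceil$ times. This leaves a fixed fraction of the budget unused. Retain the pairs whose likelihood ratio is at least $N^{1+\delta}$. If more than $N^{1-\delta/2}$ pairs are retained, accept the null. Otherwise read each retained pair $T$ more times, at total cost $o(M)$, and reject if one of the new likelihood ratios is at least $N^{1+\delta}$.

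By Markov's inequality the type I error vanishes. Under either hypothesis, the expected number of retained pairs is at most $u^2N^{1-\delta}+k^2$. As in Proposition~\ref{prop:scan}, a given pair in $A\cap S$ passes each stage with probability $1-o(1)$. The type II error is therefore at most $(1+u)e^{-u}+o(1)$. Let $\delta\downarrow0$ and $u\uparrow2\beta_0$.

For the second bound, it suffices to bound the Bayes risk under $\pi$ for deterministic queries. Label the coordinates so that their final loads satisfy $\tau_1\ge\tau_2\ge\cdots$. Fix $\alpha\in(\beta_0,1/e)$, and put $a=\lceil\alpha N\rceil$ and $b=\rho^2\eps M/\alpha$. Call $S=\{i_1<\dots<i_k\}$ \emph{thin} if $i_l>(l-1)a$ for all $l\ge2$. By a union bound,
\[
p:=\pi(S\text{ is thin})\ge1-\sum_{l\ge2}((l-1)a\eps)^l/l!.
\]
For thin $S$ we have $\sum_{l\ge2}\tau_{i_l}\le\rho^2M/a\le b$. Let $F\subseteq S$ have size $r$, and put $s_t=|F\cap A^t|$. Chebyshev's sum inequality gives
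\[
\rho^2\sum_ts_t(s_t-1)\le2\sum_{l=2}^r(l-1)\tau_{i_l}\le rb .
\]
Apply \eqref{eq:mgf} below with $\vartheta=(\log N)^{-1/2}$, followed by Markov's inequality and a union bound. With $\P_S$-probability $1-o(1)$, every nonempty $F\subseteq S$ satisfies
\[
\log L_F\le(1+o(1))|F|b/4+2|F|\vartheta^{-1}\log k\le(1-c)|F|\log N .
\]
Call this event $\mathcal E_S$. It depends only on the coordinates in $S$. The variable $Z=\sum_{S\text{ thin}}\pi(S)L_S\one_{\mathcal E_S}$ has $\E_0Z=p-o(1)$. Since the queries are deterministic, the coordinates outside $S$ can be integrated out, and
\[
\E_0Z^2\le\sum_{S,S'\text{ thin}}\pi(S)\pi(S')\,\E_0[L_S\one_{\mathcal E_S}L_{S\cap S'}]\le p^2+\sum_{r\ge1}(kN^{-c})^r=p^2+o(1).
\]
The Bayes risk is thus at least $\E_0\min(1,Z)=p-o(1)$. Let $\alpha\downarrow\beta_0$.
\end{proof}

\section{Discussion}\label{sec:disc}

For $k$-sets and vanishing correlation, the detection threshold under adaptive sensing is attained by a random design fixed in advance, constant included. Several questions are not settled here. We have not treated the boundary case $\beta_0=1$, $\gamma_0<\infty$. For $0<\beta_0<1$ we have only bounds on the limiting risk, and Proposition~\ref{prop:gain} shows that its value can depend on adaptivity. Sharp results for fixed $\rho$, and for the unnormalized model of \cite{CLS}, would need further arguments.

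\section{Proofs and computations}\label{sec:proofs}

\subsection{Gaussian inequalities}

Let $|Q|=s\ge1$. On $\mathbb R^Q$, the eigenvalues $\delta_j$ of $\Sigma_{\one_Q}-I$ are $\rho(s-1)$ and, with multiplicity $s-1$, $-\rho$. Their sum is $0$ and the sum of their squares is $\rho^2s(s-1)$. For $\vartheta>0$ with $\vartheta\rho s\le1/2$,
\begin{equation}\label{eq:mgf}
\log\E_0\ell_Q^{1+\vartheta}=-\frac12\sum_j\big[\vartheta\log(1+\delta_j)+\log(1-\vartheta\delta_j)\big]
\le\frac\vartheta4\Big(\frac1{1-\rho}+2\vartheta\Big)\rho^2s(s-1).
\end{equation}
We used $-\log(1+x)\le-x+x^2/(2(1-\rho))$ for $x\ge-\rho$, and $-\log(1-x)\le x+x^2$ for $x\le1/2$.

Next, $f_g(x)=f_x(g)$. By Bayes' formula, $\varphi(x)\prod_{a=1}^jf_{g_a}(x)$ is therefore $\ell_{[j]}(g_1,\dots,g_j)$ times a normal density in $x$. That density has variance at most $1$, and its mean is at most $\sum_a|g_a|$ in absolute value. The eigenvalues above give
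\begin{equation}\label{eq:prod}
\E_0\prod_{a=1}^jf_{g_a}=\ell_{[j]}(g_1,\dots,g_j)\le\exp\big(\rho j(j-1)(1+\max_ag_a^2)\big).
\end{equation}

\begin{lem}\label{lem:gauss}
Let $p,p_1,\dots,p_q$ be centered normal densities with covariances $\Sigma$ and $\Sigma+\Delta_a$, where $-B_a\preceq\Delta_a\preceq B_a$. If $u=\sum_{a\ne a'}\tr(B_a\Sigma^{-1}B_{a'}\Sigma^{-1})\le1/4$, then $\int p^{1-q}\prod_ap_a\le e^{u/2}$.
\end{lem}

\begin{proof}
After a change of variables, $\Sigma=I$. Put $P=I-\sum_a(I+\Delta_a)^{-1}\Delta_a$. Let $\mathcal D$ be the block matrix whose $(a,a')$ block is $\Delta_a\one_{a\ne a'}$. Sylvester's determinant identity gives
\[
\det(I-\mathcal D)=\det P\prod_a\det(I+\Delta_a).
\]
If $P\succ0$, the integral equals $\det(I-\mathcal D)^{-1/2}$.

Write $\Delta_a=B_a^{1/2}E_aB_a^{1/2}$, where $E_a$ has operator norm at most $1$. Then $\mathcal D$ has the same eigenvalues $\mu_j$ as the matrix with blocks $E_aB_a^{1/2}B_{a'}^{1/2}\one_{a\ne a'}$. Schur's inequality bounds $\sum_j|\mu_j|^2$ by the squared Frobenius norm of this matrix, which is at most $u$. Also $\sum_j\mu_j=\tr\mathcal D=0$. Since $|\log(1-\mu)+\mu|\le|\mu|^2$ for $|\mu|\le1/2$, we obtain $|\det(I-\mathcal D)|\ge e^{-u}$.

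The same bound holds with $s\Delta_a$ in place of $\Delta_a$, for every $s\in[0,1]$. So $P$ is nonsingular along this path, which starts at $I$. Hence $P\succ0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}

For $|F|\le1$ we have $\Lambda_F=1$. Fix $r\ge2$ and put $K=\lceil r/r_0\rceil$. List the elements of $S$ in the order in which their loads reach $\xi/K$, breaking ties by index. While $\tau_S(t)\le b$, the list has at most $bK/\xi\le r\omega^{102}$ entries.

Let $J$ be a set of at most $r$ positions among the first $\lfloor r\omega^{102}\rfloor$. There are at most $(e\omega^{102})^r$ such sets. Let $Q_u^J$ consist of the elements of $A^u$ that have been listed by time $u$ in a position belonging to $J$. If $r\le r_0$ and round $u$ is wide, put $Q_u^J=\emptyset$ instead. The set $Q_u^J$ is known before $X^u$ is observed.

Suppose that $\tau_S(t)\le b$ and that $F\subseteq S\cap[d]$ has size $r$. Let $J$ be the positions of the elements of $F$ listed by time $t$. Then
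\begin{equation}\label{eq:J}
Q_u=Q_u^J\quad(u\le t),\qquad |J|\le\min\{r,\ h_t(F)+K\}.
\end{equation}

For each $(r,J)$ we construct below a nonnegative supermartingale starting at $1$. By Ville's inequality, it ever exceeds $\omega^{103r}$ with probability at most $\omega^{-103r}$. Since $\sum_{r\ge2}(e/\omega)^r\to0$, we may assume that none of them does. We may also assume that
\begin{equation}\label{eq:gsum}
\rho^2\sum_u|A^u\cap S|(1+g_u^2)\one\{\tau_S(u)\le b\}\le b\omega^{1/4},
\end{equation}
because the left side has mean at most $2b$. Put $\vartheta=\omega^{-1/2}$ and $s_u=|Q_u^J|$.

\emph{Case $\vartheta\rho r\le1/2$.} By \eqref{eq:mgf}, the products over $u\le t$ of
\[
\ell_{Q_u^J}(X^u)^\vartheta\exp\Big(-\frac\vartheta4\Big(\frac1{1-\rho}+2\vartheta\Big)\rho^2s_u(s_u-1)\Big)
\]
form a supermartingale under $\P_S$. We have $\rho^2\sum_{u\le t}s_u(s_u-1)\le(|J|-1)_+b$ and $K-1\le r/r_0$. So \eqref{eq:J} gives
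\[
\log\Lambda_F(t)\le(\lambda+\vartheta b/2)(|J|-1)_++103r\sqrt\omega\log\omega\le\lambda h_t(F)+Cr\omega^{3/4}.
\]

\emph{Case $\vartheta\rho r>1/2$.} Condition on the whole sequence $(g_u)$. By Cauchy--Schwarz and \eqref{eq:prod},
\[
\E_0\Big[\ell_Q^{1/2}\prod_{i\in Q}f_g(X_i)\Big]\le(\E_0f_g^2)^{|Q|/2}\le e^{\rho|Q|(1+g^2)}.
\]
Hence the products of $\ell_{Q_u^J}(X^u)^{1/2}e^{-\rho s_u(1+g_u^2)}$ form a supermartingale. By \eqref{eq:gsum} and $1/\rho<2\vartheta r$,
\[
\log\Lambda_F(t)\le2b\omega^{1/4}/\rho+206r\log\omega\le Cr\omega^{3/4}.
\]

In both cases \eqref{eq:reg} follows, since $Cr\omega^{3/4}\le\eta(r-1)/2$ for all $r\ge2$.\qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $\mathcal I$ be the expectation in \eqref{eq:round}. Put $\theta=\omega^{-8}$ and
\[
\psi=q^2\theta^2\rho^2\|v\|^4+\theta^{-2}\chi .
\]
It suffices to show that $\log\mathcal I\le C\omega^8\psi$. Let $c_0$ be a small constant.

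\emph{Case $\psi\le c_0$.} Bound $\bar\ell$ by $\ell$, and apply Lemma~\ref{lem:gauss} on $\mathbb R^A$ with $\Sigma=\Sigma_v$. Writing $y=y^a$ and $x=v+y$, we have
\[
\Delta_a=\rho\big(vy^T+yv^T+yy^T-\diag(x_i^2-v_i^2)\big),\qquad|x_i^2-v_i^2|\le2|y_i| .
\]
So we may take
\[
B_a=\rho\theta vv^T+J_a,\qquad J_a=2\rho\theta^{-1}(yy^T+\diag|y|).
\]
For both forms of $v$ we have $v_i^2|y_i^a|\le|y_i^a||y_i^{a'}|$ and $|y_i^a|\le1$. Hence
\[
\rho\sum_av^TJ_av\le2\theta^{-1}\chi,\qquad\sum_{a\ne a'}\tr(J_aJ_{a'})\le12\theta^{-2}\chi .
\]
If $v\ne0$, it is an eigenvector of $\Sigma$ with eigenvalue at least $1$. Therefore
\[
\tr(B_a\Sigma^{-1}B_{a'}\Sigma^{-1})\le\rho^2\theta^2\|v\|^4+\rho\theta\,v^T(J_a+J_{a'})v+\|J_a^{1/2}\Sigma^{-1}J_{a'}^{1/2}\|_{\mathrm F}^2 .
\]
By the Sherman--Morrison formula, $\Sigma^{-1}=\diag((1-\rho v_i^2)^{-1})-\sigma vv^T$ with $0\le\sigma\le4\rho$. On the union of the supports of the $y^a$, the diagonal part is a scalar in $[1,2]$. The last term above is thus at most
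\[
8\tr(J_aJ_{a'})+32\rho^2(v^TJ_av)(v^TJ_{a'}v).
\]
Summing over $a\ne a'$ gives
\[
u\le q^2\rho^2\theta^2\|v\|^4+C\theta^{-2}(\chi+\chi^2)\le C\psi\le1/4
\]
if $c_0$ is small enough. So $\log\mathcal I\le C\psi$.

\emph{Case $\psi>c_0$.} Since $\psi\le4q^2\theta^{-2}\rho^2d^2$, we have $\rho>d^{-2}$ and hence $G=\omega$.

Suppose that $v=\one_Q$. Then $\bar\ell_{S^a\cap A}/\ell_Q$ is a mixture of the functions $\prod_{i\in(S^a\cap A)\setminus Q}f_g(x_i)$ over $|g|\le\omega$. The mixing measure has mass at most $1$ and depends only on $x_Q$. Integrate the coordinates outside $Q$ by \eqref{eq:prod}, and then use $\E_0\ell_Q=1$. This gives
\[
\log\mathcal I\le2\omega^2\rho\sum_{a\ne a'}y^a\cdot y^{a'}\le2\omega^2q^2\sqrt\chi .
\]

Suppose that $v=\eps\one_A$. Since $\det\Sigma_v\le1$ and $\Sigma_v^{-1}\preceq(1+2\rho\eps^2)I$, we have $\ell_v(x)^{1-q}\le e^{s\|x\|^2}$, where $s=q\rho\eps^2\le Cq/d\le1/4$. A normal variable $X$ with mean $\mu$ and variance at most $1$ satisfies $\E e^{sX^2}\le e^{2s(1+\mu^2)}$. Integrating each coordinate by \eqref{eq:prod} and the remark before it, we obtain
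\[
\log\mathcal I\le2\omega^2\rho\sum_{a\ne a'}|A\cap S^a\cap S^{a'}|+2s|A|(1+q^2\omega^2).
\]
Here $|A\cap S^a\cap S^{a'}|=y^a\cdot y^{a'}+y^a\cdot v+y^{a'}\cdot v+\eps^2|A|$, and $\rho\eps^2|A|\le C$ by \eqref{eq:par}.

For either form of $v$, it follows that $\log\mathcal I\le C\omega^8(1+\sqrt\chi)\le C\omega^8\psi$.\qed

\subsection{Proof of Lemma~\ref{lem:spread}}

Write $x=\one_{S^1}$, $x'=\one_{S^2}$, $z_i=x_i-\eps$ and $z_i'=x_i'-\eps$. Note that $|z_i|\le\min(1,x_i+\eps)$. For $A\subseteq[d]$ put $W_A=\sum_{i\in A}z_iz_i'$. With $\Gamma_{ij}=\EE z_iz_j$, independence gives
\[
\EE W_A^2=\sum_{i,j\in A}\Gamma_{ij}^2 .
\]
Norms $\|\cdot\|_p$ of random variables refer to $\EE$. Put $\kappa=\eps e^\eta$, $Y=1+r+\zeta\EE|W|$ and $\tilde A^t=A^t\setminus Q_t$. The main step is to show that
\begin{equation}\label{eq:Omega}
\Omega:=\rho^2\sum_t\EE W_{\tilde A^t}^2\le C\omega^{-70}Y .
\end{equation}

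\emph{Consequences of maximality.} Split $[d]\setminus F$ into the light coordinates $\LL=\{j\notin F:\tau_j<\xi/(r+4)\}$ and the remaining, heavy, coordinates $\HH$. Since $F=\hat F$, every $E\subseteq[d]\setminus F$ satisfies
\[
\EE\prod_{j\in E}x_j=\frac{Z_{F\cup E}}{Z_F}\le\eps^{|E|}e^{\pen(F\cup E)-\pen(F)} .
\]
Adding one coordinate raises $h$ by at most $1$. Adding up to four light coordinates leaves $h$ unchanged: they are not counted when $K\le r+4$, and larger $K$ contribute $0$. Therefore
\begin{equation}\label{eq:spread}
\EE x_j\le\kappa e^\lambda\quad(j\notin F),\qquad
\EE\prod_{j\in E}|z_j|\le(2\kappa)^{|E|}\quad(E\subseteq\LL,\ |E|\le4).
\end{equation}
We bound the contributions of $F$, $\HH$ and $\LL$ to $\Omega$ separately.

\emph{The core.} There are at most $\xi/\rho^2$ wide rounds. In a round that is not centered, an element of $F\cap A^t$ lies outside $Q_t$ only while its load is below $\xi/\lceil r/r_0\rceil$. Hence
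\begin{equation}\label{eq:core}
\rho^2\sum_t|F\cap\tilde A^t|\le2r_0\xi .
\end{equation}
It follows that $\rho^2\sum_tW_{F\cap\tilde A^t}^2\le2rr_0\xi\le C\omega^{-70}Y$.

\emph{Heavy coordinates.} Regularity and the budget constraint give $\sum_j\tau_j(x_j+\eps)\le2b$. So
\begin{equation}\label{eq:heavy}
|W_A|\le2b(r+4)/\xi\qquad\text{for }A\subseteq\HH .
\end{equation}
By \eqref{eq:spread} and \eqref{eq:par},
\begin{equation}\label{eq:diag}
\sum_{j\notin F}\tau_j(\EE x_j+\eps)^2\le2\kappa e^\lambda\cdot2b\le4e^\eta d^{-c}.
\end{equation}
The left side of \eqref{eq:diag} bounds $\rho^2\sum_t\EE|W_{\HH\cap A^t}|$. Since $e^\eta$, $b$ and $1/\xi$ are all at most $d^{o(1)}$, combining this with \eqref{eq:heavy} gives
\[
\rho^2\sum_t\EE W_{\HH\cap A^t}^2\le d^{-c+o(1)}Y.
\]

\emph{Light coordinates.} For distinct $i,j\in\LL$, \eqref{eq:spread} gives $\Gamma_{ii}\le2\kappa$ and $|\Gamma_{ij}|\le4\kappa^2$. So for $A\subseteq\LL$,
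\[
\EE W_A^2\le4\kappa^2|A|+\min\big(16\kappa^4|A|^2,\|W_\LL\|_2^2\big)\le4\kappa^2|A|(1+\|W_\LL\|_2).
\]
Summing over the rounds,
\begin{equation}\label{eq:light}
\rho^2\sum_t\EE W_{\LL\cap A^t}^2\le4e^{2\eta}\zeta^2(1+\|W_\LL\|_2).
\end{equation}
Expand $W_\LL^4$ and group the terms by their number of distinct indices. By \eqref{eq:spread}, $\EE W_\LL^4\le C\sum_{l=1}^4(4\kappa^2d)^l$. Since $\zeta^2\eps^2d\le C$, this gives $\zeta^2\|W_\LL\|_4\le Ce^{2\eta}$. By \eqref{eq:heavy} and $\zeta\le d^{-c/2}$, we also have
\[
\zeta\|W_\LL\|_1\le\zeta\big(\EE|W|+r+2b(r+4)/\xi\big)\le Y .
\]
H\"older's inequality now gives
\[
\zeta^2\|W_\LL\|_2\le(\zeta^2\|W_\LL\|_1)^{1/3}(\zeta^2\|W_\LL\|_4)^{2/3}\le Ce^{2\eta}\zeta^{1/3}Y .
\]
So \eqref{eq:light} is at most $d^{-c/6+o(1)}Y$. This proves \eqref{eq:Omega}.

\emph{Conclusion.} Put $D_t=\eps\sum_{i\in\tilde A^t}z_i$, and define $D_t'$ from $z'$ in the same way. By Cauchy--Schwarz,
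\[
\EE D_t^2=\eps^2\sum_{i,j\in\tilde A^t}\Gamma_{ij}\le\eps^2|A^t|\,\|W_{\tilde A^t}\|_2 .
\]
A second application, with \eqref{eq:par}, gives $\rho^2\sum_t\EE D_t^2\le\gamma\sqrt{2\Omega}\le C\omega^{-35}Y$.

In a centered round, $y^1\cdot y^2=W_{\tilde A^t}$ and $y^1\cdot v_t=D_t$. In any other round, $y^1\cdot v_t=0$ and
\[
y^1\cdot y^2=W_{\tilde A^t}+D_t+D_t'+\eps^2|\tilde A^t| .
\]
Consider the sum of $\rho^2\eps^4|A^t|^2$ over these other rounds. If $r\le r_0$, none of them is wide, so the sum is at most $\zeta^4/\xi$. If $r>r_0$, it is at most $2\gamma^2\le C\omega^{-30}r$. Finally, \eqref{eq:core} and \eqref{eq:diag} give
\[
\rho^2\sum_t\EE\,|y^1|\cdot|y^2|\le2r_0\xi+4e^\eta d^{-c}.
\]
Let $\chi_t$ be the value of $\chi$ in round $t$. The sets $S^a$ are exchangeable, so these bounds show that
\[
\omega^{25}\sum_t\EE\chi_t\le C\omega^{25}q^2\omega^{-30}Y\le Y .
\]
Since $F$ lies in a regular set, we also have $\rho^2\sum_t\|v_t\|^4\le rb+2\gamma^2\le\omega(4r+1)$. Therefore $\EE\Psi\le4r+1+Y$, as claimed.\qed

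\subsection{Proof of Lemma~\ref{lem:prior}}

We may assume $r\le k$. Since $\pi(S\supseteq F)\le\eps^r$, it suffices to show that $\E e^{\zeta|W|}\le Ce^{4r}$ when $S^1$ and $S^2$ are independent and uniform among the $k$-sets containing $F$. Define $z,z'\in\mathbb R^n$ as in the previous proof.

The expectation of a convex function of a sum sampled without replacement is at most its value under sampling with replacement \cite[Theorem 4]{Hoe}. Put $\eps'=(k-r)/(n-r)\le\eps$, and note that $(\eps-\eps')(n-r)\le r$. For $w\in[-1,1]^n$, the inequality $e^{w_i}\le1+w_i+w_i^2$ then gives
\[
\log\E e^{w\cdot z}\le(1-\eps)\sum_{i\in F}w_i+\sum_{i\notin F}\big[(\eps'-\eps)w_i+\eps'w_i^2\big]\le2r+\eps\|w\|^2 .
\]
Apply this given $z'$, with $w_i=\pm\zeta z_i'\one_{i\le d}$. Since $(z_i')^2\le z_i'+2\eps$,
\[
\E e^{\pm\zeta W}\le e^{2r+2\zeta^2\eps^2d}\,\E\exp\Big(\eps\zeta^2\sum_{i\le d}z_i'\Big)\le e^{4r+3\zeta^2\eps^2d}.
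\]
The last step applies the same bound to $z'$. Finally, $\zeta^2\eps^2d=b\eps^3d\le C$.\qed

\end{document}
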